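\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tree}{\Upsilon}
\newcommand{\sub}[2]{{#1}_{\downarrow #2}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}

\title{Limit Theorems for Preferential Attachment Trees\\ in Their Full Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random tree in which each new vertex selects its parent with probability proportional to a function $w$ of the degree. Rudas, T\'oth and Valk\'o found the limiting frequencies $p(k)$ and $\pi(G)$ of a fixed degree $k$ and a fixed subtree $G$, and the limit of the tree near a random vertex.

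We determine how far these limits remain valid when the observed object grows with the size $n$ of the tree. The frequencies are asymptotically correct, almost surely and simultaneously, for all degrees and subtrees whose predicted count is much larger than $\log n$. For subtrees we find the exact extreme deviations at this threshold. The strong law extends from bounded test functions to all integrable ones of order $o(|G|/\log\log|G|)$, and $o$ cannot be replaced by $O$. The view from a random vertex converges in total variation on all scales $o(n)$.

Our only assumption is that a Malthusian parameter exists and $\sum_kp(k)k\log k<\infty$. For the last result this assumption is also necessary.
\end{abstract}

\section{Introduction}

A preferential attachment tree is built one vertex at a time. The newcomer selects its parent with probability proportional to $w(k)$, where $k$ is the number of children that the candidate already has. Linear $w$ gives the model of Barab\'asi and Albert \cite{BA}, whose degree distribution was derived in \cite{BRST} and \cite{Mori}.

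For general $w$, under a Malthusian condition (M), Rudas, T\'oth and Valk\'o \cite{RTV} proved that the average of a fixed bounded function over all subtrees converges almost surely to its mean under an explicit law $\pi$. They deduced the frequency of each fixed degree and each fixed subtree, and the limit of the tree seen from a random vertex up to a fixed ancestor. Their proof uses Nerman's ratio theorem \cite{Nerman}. The surrounding theory is due to Jagers and Nerman \cite{JN} and Aldous \cite{Aldous}, and is surveyed in \cite{HJ}. Nerman's domination condition also leaves room for test functions of order $|G|^\delta$ with $\delta<1$.

Less is known about objects that grow with the tree. For the Barab\'asi--Albert tree on $n$ vertices, Brightwell and Luczak \cite{BL} proved concentration of the degree counts up to degree $(n/\log n)^{1/3}$. For a class of non-linear weights, Banerjee, Bhamidi and Carmichael \cite{BBC} obtained a polynomial rate of convergence in a norm that gives weight $2^{-k}$ to degree $k$. Total variation bounds for neighbourhoods of fixed radius, in a linear model, are in \cite{Lo}. Growing patterns have been counted in conditioned Galton--Watson trees and in trees with given degrees \cite{CD,BHJ,KV}.

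We extend each part of the theorem of \cite{RTV} to growing objects, for general $w$. Theorem \ref{thm:test} treats test functions that depend on $n$ or are unbounded, and identifies the optimal error term and growth rate. Theorem \ref{thm:unif} treats all degrees and subtrees at once. It shows, for example, that eventually every tree $G$ with $n\pi(G)\ge(1+\eps)\log n$ occurs as a subtree, and that this fails with $1-\eps$. Theorem \ref{thm:view} characterizes, among all weight functions, those for which the limit tree describes the surroundings of a random vertex on every scale $o(n)$.

As in \cite{RTV}, we work in continuous time. The main tool is an exponential inequality (Lemma \ref{lem:exp}). It compares the number of subtrees of a given kind with the number predicted by the ages of the vertices, and it gives exactly the Poisson tail exponent whenever such subtrees cannot be nested. A monotonicity property of the model then evaluates the prediction for all test functions at once.

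We do not study second order fluctuations, and for the degrees of the Barab\'asi--Albert tree the error terms of \cite{BL} are finer than ours. The sharpness in Theorem \ref{thm:unif} is claimed for subtrees only, and the necessity of our assumption for Theorem \ref{thm:view} only.

Sections \ref{sec:not} and \ref{sec:model} fix the notation and the model. Section \ref{sec:res} contains the theorems and two examples. Section \ref{sec:bp} collects what we need about branching processes, and Section \ref{sec:proofs} proves the theorems. One proposition, on the growth of the population, is proved in Section \ref{sec:growth}.

\section{Rooted ordered trees: notation}\label{sec:not}

\subsection{Subtrees and antichains}

Vertices are labelled by finite words of positive integers. The root is $\emptyset$, the $j$th child of $x$ is $xj$, and $|x|$ is the generation of $x$. Let $\G$ be the set of finite rooted ordered trees. For $G\in\G$ we write $|G|$ for the number of vertices, $\hgt(G)$ for the height, $\deg(x,G)$ for the number of children of $x$, and $\sub Gx=\{y:xy\in G\}$ for the \emph{subtree} of $x$. For $\varphi:\G\to\R$ put
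\[
N(H,\varphi):=\sum_{x\in H}\varphi(\sub Hx).
\]
Trees and sets of trees are identified with their indicator functions. Thus $N(H,G)$ counts the copies of $G$, and $N(H,D_k)$ counts the vertices of degree $k$, where $D_k:=\{G:\deg(\emptyset,G)=k\}$.

A set $A\subset\G$ is an \emph{antichain} if $\sub Gx\notin A$ whenever $G\in A$ and $x\in G\setminus\{\emptyset\}$. Any set of trees of equal height is an antichain.

\subsection{The view from a vertex}

Let $x\in H$ and $1\le m\le|H|$. Walk from $x$ towards the root and stop at the first vertex $y$, possibly $x$ itself, with $|\sub Hy|\ge m$. Writing $x=yu$, we call the marked tree $(\sub Hy,u)$ the \emph{$m$-view} from $x$. Let $\mathcal M_m$ be the set of all possible $m$-views. For $(G,u)\in\mathcal M_m$, exactly $N(H,G)$ vertices of $H$ have $m$-view $(G,u)$.

\section{The Random Tree Model}\label{sec:model}

\subsection{Discrete and continuous time}

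Fix $w:\{0,1,\dots\}\to(0,\infty)$ and let $W(G):=\sum_{x\in G}w(\deg(x,G))$. Start from $\tree_1=\{\emptyset\}$. The tree $\tree_{n+1}$ arises from $\tree_n$ by giving a new child to $x$ with probability $w(\deg(x,\tree_n))/W(\tree_n)$. Note that $|\tree_n|=n$.

In continuous time, each word $x$ carries an independent copy $\xi_x$ of the pure birth process $\xi$ that starts at $0$ and jumps from $k$ to $k+1$ at rate $w(k)$. The birth times are given by $\sigma_\emptyset=0$ and $\sigma_{xj}=\sigma_x+\inf\{a:\xi_x(a)\ge j\}$. Put $\tree(t):=\{x:\sigma_x\le t\}$ and $Z_t:=|\tree(t)|$, and let $T_n$ be the time of the $n$th birth, with $T_1=0$. We may and do take $\tree_n=\tree(T_n)$, see \cite{RTV}.

For $\lam>0$ define
\[
q_k:=\E e^{-\lam\sigma_k}=\prod_{i=0}^{k-1}\frac{w(i)}{\lam+w(i)},\qquad
\wh\rho(\lam):=\sum_{k\ge1}q_k,\qquad p(k):=q_k-q_{k+1},
\]
with $q_0=1$, and
\[
\pi(G):=\int_0^\infty\lam e^{-\lam t}\,\prob(\tree(t)=G)\dd t,\qquad
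\pi(\varphi):=\sum_G\pi(G)\varphi(G).
\]
A finite formula for $\pi(G)$ is given in \cite{RTV}. The measure $\pi$ has total mass one exactly when all $Z_t$ are a.s.\ finite, and then $\pi(D_k)=p(k)$.

\subsection{Conditions on the weight function}

Condition (M) of \cite{RTV} says that $1<\wh\rho(\lam')<\infty$ for some $\lam'>0$. We use instead the condition that, for some $\lam>0$,
\begin{equation}\tag{K}
\wh\rho(\lam)=1\qquad\text{and}\qquad\sum_{k\ge1}p(k)\,k\log k<\infty .
\end{equation}
This $\lam$ is unique, and $p$ and $\pi$ refer to it unless we say otherwise. By partial summation, the second requirement is equivalent to $\sum_kq_k\log k<\infty$.

Condition (K) holds for bounded $w$, since $q_k$ then decays geometrically. It also holds if (M) holds and $\inf w>0$. Indeed, in that case $\lam'<\lam$, and there is $\eta>0$ such that $1+\lam/w(i)\ge(1+\lam'/w(i))^{1+\eta}$ for all $i$. The numbers $q_k$ formed with $\lam'$ are decreasing and summable, hence $O(1/k)$. So those formed with $\lam$ are $O(k^{-1-\eta})$.

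In general neither condition implies the other. For $k\ge1$ let $q_k$ be proportional to $(k+1)^{-1}\log^{-3}(k+1)$, with sum one, and put $w(k)=q_{k+1}/(q_k-q_{k+1})$ for $k\ge0$. Then (K) holds with $\lam=1$. As $w(k)\sim k$, we have $\wh\rho=\infty$ on $(0,1)$, so (M) fails. In the other direction, let $k_j=2^{(j!)^2}$ for $j\ge1$, and put
\begin{equation}\label{eq:example}
w(k_j)=\frac{k_j}{j\,k_{j+1}},\qquad w(k)=2^k\ \text{ for all other }k.
\end{equation}
For each $\lam>0$ we have $q_k\asymp\lam^{-j}/(j!\,k_{j+1})$ when $k_j<k\le k_{j+1}$. So $\wh\rho$ is finite everywhere and (M) holds, but $\sum_kq_k\log k=\infty$.

\section{Results}\label{sec:res}

\subsection{Statement of results}

The main theorem of \cite{RTV} states that $N(\tree_n,\varphi)/n\to\pi(\varphi)$ almost surely, for a fixed bounded $\varphi$. Our first theorem removes both restrictions on $\varphi$.

\begin{theorem}\label{thm:test}
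Let $w$ satisfy condition {\rm(K)}.
\begin{enumerate}[(a)]
\item Let $a\ge0$, and let $\mathcal F_n$ be a deterministic set of at most $n^a$ functions $\G\to[0,1]$. For each $\eps>0$ there is a constant $C=C(w,a,\eps)$ such that almost surely, for all large $n$ and all $\varphi\in\mathcal F_n$,
\[
|N(\tree_n,\varphi)-n\pi(\varphi)|\le\eps\,n\pi(\varphi)+C\log^2n .
\]
\item If $\pi(|\varphi|)<\infty$ and $\varphi(G)=o(|G|/\log\log|G|)$ as $|G|\to\infty$, then $N(\tree_n,\varphi)/n\to\pi(\varphi)$ almost surely.
\item For every such $w$, part (a) is false with $o(\log^2n)$ in place of $C\log^2n$, and part (b) is false with $O$ in place of $o$.
\end{enumerate}
\end{theorem}

For single subtrees and degrees one logarithm can be saved. Let $h(r):=r\log r-r+1$, with $h(0)=1$. For $c>0$ define
\[
[r_-(c),r_+(c)]:=\{r\ge0:c\,h(r)\le1\},\qquad
\G_n(c):=\{G:n\pi(G)\ge c\log n\}.
\]

\begin{theorem}\label{thm:unif}
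Let $w$ satisfy condition {\rm(K)} and let $c>0$. The following hold almost surely.
\begin{enumerate}[(a)]
\item
$\displaystyle\limsup_{n\to\infty}\max_{G\in\G_n(c)}\frac{N(\tree_n,G)}{n\pi(G)}=r_+(c)$ \ and \
$\displaystyle\liminf_{n\to\infty}\min_{G\in\G_n(c)}\frac{N(\tree_n,G)}{n\pi(G)}=r_-(c)$.
\item For the ratios $N(\tree_n,D_k)/(np(k))$ with $np(k)\ge c\log n$, the corresponding upper limit is at most $r_+(c)$ and the lower limit is at least $r_-(c)$.
\item If $c>1$, then for all large $n$ every member of $\G_n(c)$ is a subtree of $\tree_n$. If $c<1$, this fails for infinitely many $n$.
\end{enumerate}
\end{theorem}

Finally, let $\Gamma_{n,m}$ be the $m$-view from a uniformly chosen vertex of $\tree_n$, and put
\[
\Delta(n,m):=\sum_{(G,u)\in\mathcal M_m}\big|\prob\big(\Gamma_{n,m}=(G,u)\big)-\pi(G)\big| .
\]

\begin{theorem}\label{thm:view}
\begin{enumerate}[(a)]
\item Under condition {\rm(K)}, $\Delta(n,m_n)\to0$ if and only if $m_n=o(n)$.
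\item Let $w$ be any weight function and form $\pi$ with any $\lam>0$. If $\Delta(n,m_n)\to0$ for every sequence $m_n=o(n)$, then {\rm(K)} holds with this $\lam$. If $\wh\rho(\lam)=1$ but {\rm(K)} fails, then $\Delta(n,m_n)\to2$ for some $m_n=o(n)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}

\noindent{\bf 1.} Since $r_\pm(c)\to1$ as $c\to\infty$, almost surely $N(\tree_n,G)\sim n\pi(G)$ and $N(\tree_n,D_k)\sim np(k)$, uniformly in any range where the right hand sides are much larger than $\log n$. The marked trees in \cite[Theorem 2(c)]{RTV} are also counted by $N(\tree_n,G)$, so they are covered for all generations at once. The form of the constants is that of the Erd\H os--R\'enyi law \cite{ER}.

\noindent{\bf 2.} Convergence in probability at deterministic times needs no logarithm. Lemmas \ref{lem:age} and \ref{lem:max}, the latter with $\delta=0$, give $N(\tree(t),G_t)/(Z_t\pi(G_t))\to1$ in probability whenever $e^{\lam t}\pi(G_t)\to\infty$, and likewise for degrees.

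\noindent{\bf 3.} The results of \cite{RTV} give $\Delta(n,m)\to0$ for fixed $m$. By Theorem \ref{thm:view}(b) and example \eqref{eq:example}, condition (M) alone does not give the full range: on some scale $o(n)$ the two laws can be asymptotically singular.

\subsection{Linear and power weight functions}

For $w(k)=k+\beta$ with $\beta>0$ we have $\lam=1+\beta$ and $p(k)\asymp k^{-2-\beta}$. Remark 1 covers the degrees $k=o((n/\log n)^{1/(2+\beta)})$, which for $\beta=1$ is the range of \cite{BL}. For $\beta=1$ we also have $\pi(|G|=m)=2/(4m^2-1)$. So Theorem \ref{thm:test}(b) applies, for instance, to $\varphi(G)=|G|/\log^2(1+|G|)$.

For $w(k)=(k+1)^\theta$ with $0<\theta<1$ we have $-\log p(k)\sim\lam k^{1-\theta}/(1-\theta)$. Put $k_n=((1-\theta)\lam^{-1}\log n)^{1/(1-\theta)}$. Then $N(\tree_n,D_k)\sim np(k)$ uniformly for $k\le(1-\eps)k_n$, whereas $np(k)\to0$ for $k\ge(1+\eps)k_n$.

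\section{Branching Processes}\label{sec:bp}

In this section $\wh\rho(\lam)=1$. The letter $C$ denotes finite constants, which may change from line to line.

The variables $\wh\xi_x:=\int_0^\infty e^{-\lam t}\dd\xi_x(t)$ are copies of a variable $\wh\xi$ with mean one. So $e^{-\lam t}\dd\E\xi(t)$ is an absolutely continuous probability distribution. Let $S_0=0,S_1,\dots$ be the random walk with this step distribution, let $\kappa:=\E S_1\in(0,\infty]$, and let $U:=\sum_{d\ge0}\prob(S_d\in\cdot\,)$. Induction on $d$ gives, for $f\ge0$,
\begin{equation}\label{eq:m21}
\E\sum_{|x|=d}f(\sigma_x)=\E\, e^{\lam S_d}f(S_d),\qquad
\E\sum_xf(\sigma_x)=\int e^{\lam s}f(s)\,U(\mathrm ds).
\end{equation}
The renewal measure $U$ gives uniformly bounded mass to intervals of length one, and we use this without comment. In particular $\E Z_t\le Ce^{\lam t}$, so $\pi$ is a probability measure.

Let $B_d$ be the first birth time in generation $d$, and let $\gamma:=\wh\rho(2\lam)<1$. Then $\E e^{-2\lam B_d}\le\gamma^d$. The Cauchy--Schwarz inequality, and Markov's inequality with the Borel--Cantelli lemma, give
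\begin{equation}\label{eq:height}
\pi(\hgt\ge d)=\E e^{-\lam B_d}\le\gamma^{d/2},\qquad
\hgt(\tree(t))\le Ct\ \text{ for all large $t$, a.s.}
\end{equation}
In any finite tree at least half of the vertices have at most one child. With $b:=\min(w(0),w(1))$ this gives
\begin{equation}\label{eq:half}
W(G)\ge b|G|/2 .
\end{equation}

Condition (K) is a form of the classical $x\log x$ condition. Similar comparisons appear in \cite{JS} and \cite{BBC}.

\begin{lemma}\label{lem:K}
Condition {\rm(K)} holds if and only if $\kappa<\infty$ and $\E\,\wh\xi\log^+\wh\xi<\infty$.
\end{lemma}

\begin{proof}
Since $\wh\xi=\int_0^\infty\lam e^{-\lam t}\xi(t)\dd t$, Jensen's inequality gives $\E\,\wh\xi\log^+\wh\xi\le\sum_kp(k)k\log k$. By concavity of $y\log(1/y)$,
\[
\lam\kappa=\sum_{k\ge1}\E\,\lam\sigma_ke^{-\lam\sigma_k}\le\sum_{k\ge1}q_k\log\frac1{q_k}\le\sum_{k\ge1}(2q_k\log k+k^{-2}).
\]
Conversely, $\wh\xi_\emptyset\ge ke^{-\lam\sigma_k}$, so $\log k\le\log^+\wh\xi_\emptyset+\lam\sigma_k$. Multiplying by $e^{-\lam\sigma_k}$, summing and taking expectations, we get $\sum_kq_k\log k\le\E\,\wh\xi\log^+\wh\xi+\lam\kappa$.
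\end{proof}

Let $R_n$ be the sum of $e^{-\lam\sigma_y}$ over all $y\notin\tree_n$ whose parent is in $\tree_n$. Equivalently,
\[
R_n=1+\sum_{x\in\tree_n}e^{-\lam\sigma_x}(\wh\xi_x-1).
\]
Let $\mathcal A_n$ be generated by the entire processes $\xi_x$ of the first $n$ vertices. The next vertex and its birth time are $\mathcal A_n$-measurable, and its own birth process is independent of $\mathcal A_n$. We quote the following for our process, which never dies out.

\begin{thmA}[Doney \cite{Doney}, Nerman \cite{Nerman}, Jagers--Nerman \cite{JN}]
The sequence $R_n$ is a non-negative martingale with mean one. Suppose $\kappa<\infty$. Its limit $R_\infty$ is a.s.\ positive if $\E\,\wh\xi\log^+\wh\xi<\infty$, and a.s.\ zero otherwise.
\end{thmA}

Put $z(t):=e^{-\lam t}Z_t$. The next proposition is proved in Section \ref{sec:growth}, using only the facts above.

\begin{proposition}\label{prop}
Suppose $\wh\rho(\lam)=1$.
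\begin{enumerate}[(a)]
\item For all $m\ge1$, $\pi(|G|\ge m)\le C/m$ and $\pi(W\ind_{|G|\le m})\le C\log(2m)$.
\item If {\rm(K)} holds, then $z(t)$ converges a.s.\ to a limit $\Theta\in(0,\infty)$. If {\rm(K)} fails, then $z(t)\to0$ in probability.
\item If {\rm(K)} holds, then a.s.\ $\sup_{n,m}\frac mn\,N(\tree_n,\{|G|\ge m\})<\infty$.
\end{enumerate}
\end{proposition}

\section{Proofs}\label{sec:proofs}

Condition (K) is assumed until Subsection \ref{subs:view}.

\subsection{Poisson-type tail bounds}

For $\varphi\ge0$ let $g_\varphi(a):=\E\varphi(\tree(a))$ if $a\ge0$, and $g_\varphi(a):=0$ if $a<0$. We compare
\[
N_t(\varphi):=N(\tree(t),\varphi)\qquad\text{with}\qquad
\Lambda_t(\varphi):=\sum_xg_\varphi(t-\sigma_x).
\]
The two have the same mean. The root is still childless at time $s$ with probability $e^{-w(0)s}$, and in that case the process starts afresh. Hence
\begin{equation}\label{eq:mono}
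g_\varphi(a+s)\ge e^{-w(0)s}g_\varphi(a)\qquad(a\in\R,\ s\ge0).
\end{equation}
It follows that $e^{-\lam a}g_\varphi(a)\le C\int_a^{a+1}e^{-\lam s}g_\varphi(s)\dd s$. With \eqref{eq:m21} this gives
\begin{equation}\label{eq:mean}
g_\varphi(a)\le Ce^{\lam a}\pi(\varphi),\qquad\E N_t(\varphi)\le Ce^{\lam t}\pi(\varphi),
\end{equation}
where $C$ does not depend on $\varphi$.

\begin{lemma}\label{lem:age}
For each $\eps\in(0,1)$ there are a.s.\ finite random variables $L,L'$ such that, for all $t\ge0$ and all $\varphi:\G\to[0,1]$,
\begin{gather}
\Lambda_t(\varphi)\ge(1-\eps)\Theta e^{\lam t}\int_{-\infty}^{t-L}\lam e^{-\lam a}g_\varphi(a)\dd a,\label{eq:agelow}\\
|\Lambda_t(\varphi)-\Theta e^{\lam t}\pi(\varphi)|\le\eps\,\Theta e^{\lam t}\pi(\varphi)+L'.\label{eq:age}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $J_i=(i\delta,(i+1)\delta]$. By Proposition \ref{prop}(b) there is a random $i_0$ such that, for $i\ge i_0$, the number of births in $J_i$ is within a factor $e^{\delta}$ of $\Theta\int_{J_i}\lam e^{\lam s}\dd s$. If $\sigma_x\in J_i$, $s\in J_{i+1}$ and $s'\in J_{i-1}$, then by \eqref{eq:mono}
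\[
e^{-2w(0)\delta}g_\varphi(t-s)\le g_\varphi(t-\sigma_x)\le e^{2w(0)\delta}g_\varphi(t-s').
\]
Average over $s$ and $s'$ with weights $e^{\lam s}$ and $e^{\lam s'}$, and sum over the $x$ born after $i_0\delta$. The other vertices contribute at most $Z_{i_0\delta}$, so
\[
e^{-C\delta}\Theta\int_{(i_0+1)\delta}^\infty\lam e^{\lam s}g_\varphi(t-s)\dd s\le\Lambda_t(\varphi)\le e^{C\delta}\Theta e^{\lam t}\pi(\varphi)+Z_{i_0\delta}.
\]
For small $\delta$ this gives \eqref{eq:agelow} with $L=(i_0+1)\delta$. Since $g_\varphi\le1$, it also gives \eqref{eq:age} with $L'=Z_L+\Theta e^{\lam L}$.
\end{proof}

Call $\varphi:\G\to[0,1]$ \emph{simple} if it vanishes off an antichain or is the indicator of some $D_k$.

\begin{lemma}\label{lem:exp}
Let $\varphi$ be simple, let $r>0$, and put $M_t:=r^{N_t(\varphi)}e^{-(r-1)\Lambda_t(\varphi)}$. Then $\E M_t\le1$. If $r>1$, and $\varphi$ and $\psi\ge0$ vanish off the same antichain $A$, then also
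\begin{equation}\label{eq:weighted}
\E\big(N_t(\psi)M_t\big)\le r\,\E N_t(\psi).
\end{equation}
\end{lemma}

\begin{proof}
Define $M^{(d)}_t$ like $M_t$, but with both sums restricted to the vertices of generation less than $d$. We show by induction that $\E M_t^{(d)}\le1$ for all $t$; Fatou's lemma then gives the first claim. We have $M^{(0)}_t=1$. With $\phi:=\varphi(\tree(t))$,
\[
M_t^{(d+1)}=r^{\phi}\,e^{-(r-1)g_\varphi(t)}\,P,
\]
where $P$ is the product, over the children $j$ of the root born by time $t$, of the copies of $M^{(d)}_{t-\sigma_j}$ built on their subtrees. By induction, $\E(P\mid\xi_\emptyset)\le1$. By convexity, $r^\phi\le1+(r-1)\phi$. Since $1+y\le e^y$, it is enough to show that
\[
\E(r^\phi P)\le1+(r-1)g_\varphi(t).
\]
For the indicator of $D_k$ this is clear, because $\phi$ is a function of $\xi_\emptyset$. Suppose that $\varphi$ vanishes off an antichain. On $\{\phi>0\}$ no proper subtree is counted, so $P=e^{-(r-1)y}$ for some $y\ge0$. Thus $(r-1)\phi P\le(r-1)\phi$, whatever the sign of $r-1$. Hence $\E(r^\phi P)\le\E P+(r-1)\E\phi$, as required.

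For \eqref{eq:weighted}, fix $x$. If $\sigma_x\le t$ and the subtree of $x$ is in $A$, then no strict ancestor or descendant of $x$ is counted in $N_t(\varphi)$. So $M_t$ is at most $r$ times the product of the copies of $M_{t-\sigma_y}$, where $y$ runs over the siblings of $x$ and of its ancestors born by time $t$. Condition on the birth processes of the ancestors of $x$, of $x$ itself and of its descendants. The product then has mean at most one. Multiply by $\psi(\sub{\tree(t)}x)$ and sum over $x$.
\end{proof}

The weights may be huge, so the tree can pass through some states very quickly. To control all times we therefore count level crossings.

\begin{lemma}\label{lem:max}
Let $\varphi$ be simple, $\mu>0$, and $I=[t-\delta,t]\subset[0,\infty)$ with $0\le\delta\le1$. Let
\[
\mathcal E:=\begin{cases}
\{\sup_IN_s(\varphi)>r\mu,\ \sup_I\Lambda_s(\varphi)\le\mu\}&\text{if }r>1,\\
\{\inf_IN_s(\varphi)\le r\mu,\ \inf_I\Lambda_s(\varphi)\ge\mu\}&\text{if }0<r<1.
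\end{cases}
\]
Then $\prob(\mathcal E)\le C(1+\delta J)e^{-\mu h(r)}$, where $C=C(w,r)$ and one may take
\begin{enumerate}[(i)]
\item $J=(1+\mu)w(k)$, if $\varphi$ is the indicator of $D_k$;
\item $J=(1+\mu)y$, if $\varphi$ vanishes off an antichain $A$ and $W\le y\varphi$ on $A$;
\item $J=e^{\lam t}\pi(W\ind_A)$, if $\varphi$ vanishes off an antichain $A$ and $r>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the argument $\varphi$. Let $\mathcal E_s=\{N_s>r\mu,\Lambda_s\le\mu\}$ if $r>1$, and $\mathcal E_s=\{N_s\le r\mu+1,\Lambda_s\ge\mu\}$ if $r<1$. On $\mathcal E_s$ we have $M_s\ge\min(r,1)e^{\mu h(r)}$. So $\prob(\mathcal E_s)\le Ce^{-\mu h(r)}$ by Lemma \ref{lem:exp}.

Among the existing subtrees, a birth changes only those of the ancestors of the newborn, and at most one of these was in $A$. Hence $N_s$ decreases by at most one at a time, and it does so at rate at most $Q_s:=N_s(W\ind_A)$. For $D_k$ the same holds with $Q_s:=w(k)N_s$. Also, $\Lambda_s$ is continuous between births.

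On $\mathcal E$, either $\mathcal E_s$ holds at an endpoint of $I$, or during $I$ the process $N_s$ jumps from $(r\mu,r\mu+1]$ into $[0,r\mu]$ while the bound on $\Lambda$ holds. The expected number of such jumps is at most
\[
\int_I\E\big(Q_s;\ \mathcal E_s,\ N_s\le r\mu+1\big)\dd s .
\]
In cases (i) and (ii), $Q_s\le CJ$ on this event. In case (iii) the integrand is at most $e^{-\mu h(r)}\E(Q_sM_s)$, and we apply \eqref{eq:weighted} and \eqref{eq:mean}.
\end{proof}

\subsection{The laws of large numbers}

Fix a small $\eps>0$. For $\vartheta$ an integer power of $1+\eps$, let
\[
\Omega_\vartheta:=\{\vartheta\le\Theta<(1+\eps)\vartheta\}.
\]
These countably many events have total probability one, so it suffices to argue on one of them. Put $\delta=\lam^{-1}\log(1+\eps)$, $I_j=[j\delta,(j+1)\delta]$ and $n_j=\vartheta(1+\eps)^j$. By \eqref{eq:age}, almost surely on $\Omega_\vartheta$, for all large $j$, all $t\in I_j$ and all $\varphi:\G\to[0,1]$,
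\begin{equation}\label{eq:block}
|Z_t-n_j|\le4\eps n_j,\qquad
|\Lambda_t(\varphi)-n_j\pi(\varphi)|\le4\eps n_j\pi(\varphi)+\sqrt{\log n_j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:test}(a) and (b)]
(a) Consider the trees with more than $2n_j$ vertices or with height above $C_0\log n_j$. By \eqref{eq:height} and Proposition \ref{prop}(a), for a suitable $C_0=C_0(w)$ they have total $\pi$-mass $O(1/n_j)$, and for large $j$ none of them occurs during $I_j$. Split the remaining trees by height into antichains $A_d$. Consider the functions $\psi=\varphi\ind_{A_d}$ with $\varphi\in\mathcal F_n$ and $n\le2n_j$. For large $j$ there are at most $n_j^{a+2}$ of them. Choose $\beta\ge1$ with $\beta h(1\pm\eps)\ge a+6$.

For the upper bound apply Lemma \ref{lem:max}(iii) on $I_j$, with $r=1+\eps$ and $\mu=(1+4\eps)n_j\pi(\psi)+\beta\log n_j$. Here $J=O(n_j\log n_j)$ by Proposition \ref{prop}(a).

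For the lower bound put $\psi'=\psi\ind\{W\le n_j^2\psi\}$. Then $\pi(\psi-\psi')\le n_j^{-2}\pi(W\ind_{A_d})\le1/n_j$ for large $j$. Let $\mu=(1-4\eps)n_j\pi(\psi')-\log n_j$. If $\mu\ge\beta\log n_j$, apply Lemma \ref{lem:max}(ii) to $\psi'$, with $r=1-\eps$ and $J=O(n_j^3)$. Otherwise use only $N_t(\psi)\ge0$.

Each event $\mathcal E$ used here has probability $O(n_j^{-a-3})$. By \eqref{eq:block} and the Borel--Cantelli lemma, almost surely on $\Omega_\vartheta$, for all large $j$, all $t\in I_j$ and all our $\psi$,
\[
|N_t(\psi)-n_j\pi(\psi)|\le6\eps n_j\pi(\psi)+3\beta\log n_j .
\]
Take $t=T_n\in I_j$ and sum over the at most $1+C_0\log n_j$ heights. Since $|n-n_j|\le4\eps n_j$, this proves (a) with an absolute multiple of $\eps$ in place of $\eps$.

(b) We may assume $0\le\varphi(G)\le|G|$. Let $m_n=n/\log^3n$. Part (a), applied to the single function $m_n^{-1}\varphi\ind_{|G|\le m_n}$, shows that
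\[
\frac1nN(\tree_n,\varphi\ind_{|G|\le m_n})\to\pi(\varphi)\quad\text{a.s.}
\]
The sizes between $m_n$ and $n$ form $O(\log\log n)$ dyadic ranges. By Proposition \ref{prop}(c), the sizes of the subtrees in any one range add up to $O(n)$, uniformly over the ranges. On all of them $\varphi(G)/|G|=o(1/\log\log n)$. So these subtrees contribute $o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}, first half]
We show that the upper limits are at most $r_+(c)$ and the lower limits are at least $r_-(c)$. This gives (b). It also gives the first statement of (c), since $r_-(c)>0$ for $c>1$.

Fix $r>0$ with $ch(r)>1$, and take $\eps$ so small that $1+\eta:=(1-5\eps)^2ch(r)>1$. If $j$ is large, $T_n\in I_j$ and $G\in\G_n(c)$, then
\begin{equation}\label{eq:frequent}
n_j\pi(G)\ge(1-5\eps)c\log n_j .
\end{equation}
For each $G$ satisfying \eqref{eq:frequent}, apply Lemma \ref{lem:max}(ii) on $I_j$ with $y=W(G)$ and $\mu=(1\pm5\eps)n_j\pi(G)$, the sign being that of $r-1$. By \eqref{eq:block}, the required bound on $\Lambda$ holds for large $j$.

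There are at most $n_j$ such trees, and by Proposition \ref{prop}(a) each has at most $Cn_j$ vertices. The probabilities of the events $\mathcal E$ therefore add up to at most
\[
Cn_j^{-1-\eta}\big(n_j+n_j\pi(W\ind_{|G|\le Cn_j})\big)=O(n_j^{-\eta}\log n_j),
\]
which is summable in $j$. So eventually all the ratios in (a) are at most $r(1+O(\eps))$ if $r>1$, and at least $r(1-O(\eps))$ if $r<1$. Now let $\eps\to0$ and $r\to r_\pm(c)$; if $r_-(c)=0$ the lower bound is trivial. For degrees, use Lemma \ref{lem:max}(i) and $\sum_kp(k)w(k)=\lam\sum_kq_{k+1}=\lam$.
\end{proof}

\subsection{Sharpness}

We need many trees of nearly equal probability.

\begin{lemma}\label{lem:many}
Let $\frac12<\alpha<1$ and $\eps>0$. There are arbitrarily small $v>0$ and antichains $A$ with $|A|\ge v^{-\alpha}$, such that every $G\in A$ satisfies
\[
v\le\pi(G)<(1+\eps)v,\qquad\int_0^{a_0}\lam e^{-\lam a}g_G(a)\dd a\ge\frac v2,\quad\text{where }a_0:=\frac{\log(1/v)}{2\lam}.
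\]
\end{lemma}

\begin{proof}
Given $\tree(a-1)$, the event $\{\tree(a)=G\}$ prescribes which of the existing vertices give birth during $(a-1,a]$. They do so independently, and at least half of them have degree at most one. So there is $\beta<1$ such that
\[
\prob(\tree(a)=G,\ Z_{a-1}\ge2a^2)\le\beta^{a^2}\qquad\text{for all }G.
\]
By \eqref{eq:mean}, for $0<\theta<1$,
\[
\sum_G\pi(G)^\theta\ge C^{-1}e^{-\lam a}\sum_Gg_G(a)^\theta\ge C^{-1}e^{-\lam a}\beta^{-(1-\theta)a^2}\,\prob(Z_{a-1}\ge2a^2).
\]
Letting $a\to\infty$ shows that $\sum_G\pi(G)^\theta=\infty$.

Group the trees by their height and by the power $v$ of $1+\eps$ for which $v\le\pi(G)<(1+\eps)v$. By \eqref{eq:height}, each small $v$ has $O(\log(1/v))$ non-empty groups. Take $\alpha<\alpha'<\theta$. Since the series diverges, for arbitrarily small $v$ some group has at least $v^{-\alpha'}$ members. Finally, $\sum_G\int_{a_0}^\infty\lam e^{-\lam a}g_G(a)\dd a=v^{1/2}$, so at most $2v^{-1/2}$ members violate the last requirement. Discard them.
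\end{proof}

We also use a standard consequence of negative association \cite{DR}. Throw balls independently into boxes, possibly with different distributions, and let $N_i$ be the number of balls in box $i$. Then for any set of boxes, $\prob(N_i<k\text{ for all }i)\le\prod_i\prob(N_i<k)$, and the same holds with $>$ in place of $<$.

\begin{proof}[Proof of Theorem \ref{thm:unif}, second half]
Fix $r\ge0$ with $ch(r)<1$, then $\alpha\in(\frac12,1)$ with $ch(r)<\alpha$, and then a small $\eps$. Let $v\to0$ along a sequence given by Lemma \ref{lem:many}. Put $\mu=(1+\eps)c\log(1/v)$ and define $t$ by $\vartheta e^{\lam t}v=\mu$, so that $t\asymp\mu$. Almost surely on $\Omega_\vartheta$ we have $\log Z_t\sim\log(1/v)$, and for small $v$ and all $G\in A$,
\begin{equation}\label{eq:setup}
Z_tv\ge c\log Z_t,\qquad|Z_t\pi(G)-\mu|\le5\eps\mu,\qquad|\Lambda_t(G)-\mu|\le5\eps\mu .
\end{equation}

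Let $X$ be the set of vertices whose subtree at time $t$ is in $A$. Let $\mathcal S$ be generated by $X$ and the birth times of its elements. Suppose that $X_0$ is a finite set of vertices, none an ancestor of another. The event $\{X=X_0\}$ requires that the subtrees of the elements of $X_0$ lie in $A$. Since $A$ is an antichain, this already excludes their ancestors and descendants from $X$. The remaining requirement involves only birth processes outside these subtrees. Consequently, given $\mathcal S$, the subtrees of the $x\in X$ are independent, and that of $x$ equals $G\in A$ with probability
\[
P_{x,G}:=g_G(t-\sigma_x)/g_A(t-\sigma_x).
\]

Put $\nu_G=\sum_{x\in X}P_{x,G}$. Call $G$ \emph{good} if $|\nu_G-\mu|\le7\eps\mu$ and $P_{x,G}\le t^{-2}$ for all $x\in X$. We claim that, on $\Omega_\vartheta$ and outside an event of probability $o(1)$, at least half of the trees in $A$ are good.

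By \eqref{eq:setup} and Lemma \ref{lem:max} with $\delta=0$, we have $\prob(\Omega_\vartheta,\,|N_t(G)-\mu|>6\eps\mu)\to0$ uniformly in $G\in A$. Also $\E(N_t(G)-\nu_G)^2\le\E N_t(G)=O(\mu)$ by \eqref{eq:mean}. So on $\Omega_\vartheta$ the expected number of trees violating the first requirement is $o(|A|)$. As for the second, a given $x$ has $P_{x,G}>t^{-2}$ for at most $t^2$ trees $G$, and if there is one then $g_A(t-\sigma_x)\le t^2\max_{G\in A}g_G(t-\sigma_x)$. By \eqref{eq:mean} and \eqref{eq:m21}, the expected number of such pairs $(x,G)$ with $x\in X$ is at most
\[
Ct^4v\,\E\sum_{\sigma_x\le t}e^{\lam(t-\sigma_x)}=Ct^4ve^{\lam t}U([0,t])=O(t^6)=o(|A|).
\]
The claim follows from Markov's inequality.

Let $k=\lceil r\mu\rceil$. For a good $G$, Stirling's formula gives
\begin{align*}
\prob(N_t(G)=k\mid\mathcal S)&\ge\frac{(\nu_G-kt^{-2})^k}{k!}\prod_{x\in X}(1-P_{x,G})\\
&=(1+o(1))\frac{\nu_G^ke^{-\nu_G}}{k!}\ge e^{-\mu(h(r)+O(\eps))}.
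\end{align*}
If $\eps$ is small enough, this is at least $v^{\alpha''}$ for some $\alpha''<\alpha$. By negative association, the conditional probability that all good trees have $N_t(G)<k$ is at most $(1-v^{\alpha''})^{|A|/2}$, which tends to zero. The same holds for $N_t(G)>k$.

Hence almost surely on $\Omega_\vartheta$, for infinitely many $v$, there are $G,G'\in A$ with $N_t(G)\ge k\ge N_t(G')$. By \eqref{eq:setup}, $A\subset\G_n(c)$ for $n=Z_t$, and $k/(n\pi(G))=r+O(\eps)$ on $A$. Letting $\eps\to0$ and $r\to r_\pm(c)$ completes (a). For $c<1$ we may take $r=0$, so that $k=0$, and this completes (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}(c)]
\emph{The error term.} Let $\varphi_G(H):=\ind\{N(H,G)\ge1\}$ and $\mathcal F_n:=\{\varphi_G:\pi(G)\ge1/n\}$, so that $|\mathcal F_n|\le n$. Take $G\in A$ as in Lemma \ref{lem:many}. By \eqref{eq:agelow} there are constants $c_1\in(0,1)$ and $C_1$ such that, for $a\ge a_0+C_1$,
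\[
\prob(\Lambda_a(G)\ge y)\ge\tfrac12,\qquad\text{where }y:=c_1e^{\lam a}v.
\]
Letting $r\downarrow0$ in Lemma \ref{lem:exp} gives $\E(e^{\Lambda_a(G)};N_a(G)=0)\le1$. Therefore
\[
\prob(N_a(G)\ge1)\ge\E(\Lambda_a(G);N_a(G)=0)\ge y\big(\tfrac12-\prob(N_a(G)\ge1)\big).
\]
For $a\le2a_0$ we have $y\le1$, and so $\prob(N_a(G)\ge1)\ge y/4$. Integrating over $[a_0+C_1,2a_0]$ gives $\pi(\varphi_G)\ge C^{-1}v\log(1/v)$ for small $v$. Now use the preceding proof with $c=\frac12$ and $r=0$. Almost surely, for infinitely many $n$, some $\varphi\in\mathcal F_n$ has $N(\tree_n,\varphi)=0$ and $n\pi(\varphi)\ge C^{-1}\log^2n$.

\emph{The growth condition.} We construct $\varphi$ at random. For large $t$ put
\[
\mathcal B(t):=\{G:e^{\lam t}/t\le|G|\le te^{\lam t}\},\qquad s:=\frac{\log t}{2\lam},\qquad d:=\Big\lfloor\frac s{2\kappa}\Big\rfloor .
\]
Consider the vertices of $\tree(t)$ that have generation less than $d$, or whose ancestor in generation $d$ was born after time $s$. By \eqref{eq:m21}, their expected number is at most
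\[
d\big(e^{\lam t/2}+e^{\lam t}\prob(S_d>t/2)\big)+Ce^{\lam t}\prob(S_d>s).
\]
This is $o(e^{\lam t})$, by Markov's inequality and the law of large numbers. Every other vertex lies in the subtrees of at least $d$ vertices born by time $s$. Let $X$ be the set of vertices born by time $s$ whose subtree at time $t$ has at least $e^{\lam t}/t$ vertices. With probability tending to one,
\begin{equation}\label{eq:top}
|X|\le Z_s\le t^{2/3},\qquad\sum_{x\in X}|\sub{\tree(t)}x|\ge\frac{dZ_t}2,\qquad Z_{t+1}\le2e^\lam Z_t\le te^{\lam t}.
\end{equation}

Let $\ell=\lceil e^{\lam t/2}\rceil$. For $1\le i\le\ell$ let $\mathcal T_i\subset\G$ be the set of subtrees of the elements of $X$ at time $t+i/\ell$. On \eqref{eq:top} we have $\mathcal T_i\subset\mathcal B(t)$. By \eqref{eq:half} each of these subtrees grows at rate at least $be^{\lam t}/(2t)$. So with probability tending to one, each of them grows between any two consecutive observation times. Then a given tree belongs to at most $|X|$ of the sets $\mathcal T_i$, and each set meets at most $|X|^2$ of them. We can thus select $\ell t^{-4/3}$ pairwise disjoint sets $\mathcal T_i$.

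Fix $j$, and mark each tree of $\mathcal B(t)$ with probability $2^{-j}$, independently of each other and of the process. Since $\ell t^{-4/3}2^{-jt^{2/3}}\to\infty$, with probability tending to one some $\mathcal T_i$ is marked entirely. Choose $t=t_j$ so large that this event and \eqref{eq:top} hold together with probability at least $1-2^{-j}$, and so that the sets $\mathcal B(t_j)$ are disjoint. Let $\varphi(G)=|G|/\log\log|G|$ if $G$ is marked, and $\varphi(G)=0$ otherwise.

On $\mathcal B(t_j)$ we have $\log\log|G|\sim\log t_j$, and Proposition \ref{prop}(a) gives $\sum_{G\in\mathcal B(t_j)}|G|\pi(G)\le C\log t_j$. So the expectation of $\pi(\varphi)$ is at most $C\sum_j2^{-j}<\infty$. By \eqref{eq:top} and the Borel--Cantelli lemma, there is a constant $c_0>0$ such that almost surely, for all large $j$,
\[
N_u(\varphi\ind_{\mathcal B(t_j)})\ge c_0Z_u\qquad\text{for some }u\in[t_j,t_j+1].
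\]
In addition, for any fixed $m$, the subtrees of size at most $m$ contribute $(\pi(\varphi\ind_{|G|\le m})+o(1))Z_u$. Hence $\limsup_nN(\tree_n,\varphi)/n\ge\pi(\varphi)+c_0$. By Fubini's theorem this holds almost surely for some deterministic marking with $\pi(\varphi)<\infty$.
\end{proof}

\subsection{The view from a random vertex}\label{subs:view}

For the moment assume only that $\pi$ has total mass one. Let $Y_{j,s}$ be the number of vertices born by time $\sigma_j+s$ outside the subtree of the child $j$ of the root. Let $\tree'$ be an independent copy of $\tree$. The substitution $t=\sigma_j+s$ in the definition of $\pi$ gives, for $f\ge0$,
\begin{multline}\label{eq:parent}
\sum_G\pi(G)\sum_{j=1}^{\deg(\emptyset,G)}f\big(\sub Gj,|G|-|\sub Gj|\big)\\
=\int_0^\infty\lam e^{-\lam s}\sum_{j\ge1}\E\big(e^{-\lam\sigma_j}f(\tree'(s),Y_{j,s})\big)\dd s .
\end{multline}
If $f$ depends only on its first argument, the right hand side is $\wh\rho(\lam)\pi(f)$.

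Now suppose $\wh\rho(\lam)=1$. Then the weights $\pi(G)$ define consistent probability measures on the marked trees $(G,u)$ with $|u|=k$, for $k\ge0$. This is the backward extension of \cite{RTV}, or the sin-tree of \cite{Aldous}: a random tree in which the marked vertex has an infinite line of ancestors. Let $X_0<X_1<\cdots$ be the sizes of the subtrees along this line, starting with the marked vertex. The $m$-view from the marked vertex has the law $\Pi_m(G,u):=\pi(G)$ on $\mathcal M_m$. So $\Delta(n,m)$ is twice the total variation distance between $\Pi_m$ and the law of $\Gamma_{n,m}$.

Let $\wh\prob$ be the probability measure that gives weight $e^{-\lam\sigma_j(\omega)}\prob(\mathrm d\omega)$ to the pair $(j,\omega)$. Under it, write $Y_s$ for $Y_{j,s}$. Summing over the positions of the mark, we obtain from \eqref{eq:parent}
\begin{equation}\label{eq:line}
\sum_{k\ge0}\E f_1(X_k)f_2(X_{k+1}-X_k)=\int_0^\infty\lam e^{-\lam s}\,\E\big(Z_sf_1(Z_s)\big)\,\wh\E f_2(Y_s)\dd s
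\end{equation}
for $f_1,f_2\ge0$.

\begin{lemma}\label{lem:over}
Suppose $\wh\rho(\lam)=1$.
\begin{enumerate}[(a)]
\item If {\rm(K)} holds, then $\sup_m\Pi_m(|G|>ym)\to0$ as $y\to\infty$, and $\liminf_m\Pi_m(|G|>ym)>0$ for each $y\ge1$.
\item If {\rm(K)} fails, then $\Pi_m(|G|\le ym)\to0$ as $m\to\infty$, for each $y\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $V=e^{\lam\sigma_j}\wh\xi_\emptyset\ge1$. Since $\E Z_t\le Ce^{\lam t}$, the conditional mean of $Y_s$ given $j$ and $\xi_\emptyset$ is at most $CVe^{\lam s}$. By Lemma \ref{lem:K},
\[
\wh\E\log V\le\lam\kappa+\E\,\wh\xi\log^+\wh\xi<\infty.
\]
For $y\ge2$, Proposition \ref{prop}(a), \eqref{eq:line} and the substitution $u=e^{\lam s}/m$ give
\begin{align*}
\Pi_m(|G|>ym)&\le\prob(X_0>ym)+\sum_k\prob(X_k<m,\ X_{k+1}-X_k>ym/2)\\
&\le\frac Cy+C\,\wh\E\int_0^\infty\min\Big(1,\frac1u\Big)\min\Big(1,\frac{Vu}y\Big)\frac{\mathrm du}u .
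\end{align*}
The inner integral is at most $2+\log V$. The first claim follows by dominated convergence.

For the second claim, \eqref{eq:line} gives
\[
\Pi_m(|G|>ym)\ge\int_0^\infty\lam\,\E(z(s);Z_s<m)\,\wh\prob(Y_s>ym)\dd s .
\]
Choose $C_2$ with $\prob(\Theta<C_2)>0$, and keep only those $s$ for which $m/2\le C_2e^{\lam s}\le m$. There the first factor stays bounded away from zero as $m\to\infty$. Counting the subtrees of the $j-1$ elder siblings shows that the second factor is at least $q_j\prob(Z_s>ym/(j-1))^{j-1}$. For a large fixed $j$ this is also bounded away from zero.

(b) If some $X_k$ lies in $[m,ym]$, then the steps of the sequence that start in $[m,2ym]$ add up to at least $m$. So by \eqref{eq:line},
\[
\Pi_m(|G|\le ym)\le\int_0^\infty\lam e^{-\lam s}\,\E(Z_s;m\le Z_s\le2ym)\,\wh\E\min(1,Y_s/m)\dd s .
\]
Fix $u>1$ and define $s_m$ by $e^{\lam s_m}=um$. The range $s>s_m$ contributes at most $2y/u$. Since $Y_s$ increases with $s$, the range $s\le s_m$ contributes at most
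\[
2ym\,\pi(|G|\ge m)\,\wh\E\min(1,Y_{s_m}/m)\le Cy\,\wh\E\min(1,Y_{s_m}/m).
\]
On $\{\sigma_j\le a\}$ we have $Y_{j,s}\le Z_{a+s}$. So Proposition \ref{prop}(b) implies that $e^{-\lam s}Y_s\to0$ in $\wh\prob$-probability, and the last bound tends to zero. Now let $u\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:view}]
(a) The view $\Gamma_{n,m}$ has at most $n$ vertices. So by the second claim of Lemma \ref{lem:over}(a), $\Delta(n,m_n)\to0$ forces $m_n=o(n)$.

Conversely, let $m=m_n=o(n)$, and choose integers $m'=o(n)$ with $m'/m\to\infty$. Take any sets $B=B_n\subset\mathcal M_m$. It suffices to show that $\prob(\Gamma_{n,m}\in B)\ge\Pi_m(B)-o(1)$. Define
\[
\varphi(G):=|\{u:(G,u)\in B\}|\cdot\ind_{|G|\le m'} .
\]
Then $\varphi\le m'$ and $\prob(\Gamma_{n,m}\in B)\ge\E N(\tree_n,\varphi)/n$. By Lemma \ref{lem:over}(a), $\Pi_m(B)-o(1)\le\pi(\varphi)\le1$.

For $x\ne\emptyset$, let $T^x_i$ be the time of the $i$th birth outside the subtree of $x$. These times and $\sigma_x$ are independent of the birth processes of $x$ and its descendants. If the subtree of $x$ equals $G$ at time $T^x_{n-|G|}$, then the whole tree at that time is $\tree_n$. Hence
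\begin{equation}\label{eq:outside}
\E N(\tree_n,\varphi)\ge\E\Sigma_n,\qquad\Sigma_n:=\sum_G\varphi(G)\sum_{x\ne\emptyset}g_G\big(T^x_{n-|G|}-\sigma_x\big).
\end{equation}

Fix $\delta\in(0,1)$ and put $\tau=T_{n-m'}$. Almost surely $\Theta e^{\lam\tau}\sim n$ and $Z_{\tau+\delta}\sim e^{\lam\delta}n$. Call $x$ exceptional if its subtree at time $\tau+\delta$ has at least $\lam\delta n/2$ vertices. For large $n$ the root is exceptional, and by Proposition \ref{prop}(c) the number of exceptional vertices stays bounded. For large $n$, every other $x$ has at least $n$ vertices outside its subtree at time $\tau+\delta$. So $\tau\le T^x_{n-|G|}\le\tau+\delta$ whenever $|G|\le m'$. By \eqref{eq:mono}, and by \eqref{eq:age} applied to $\varphi/m'$, almost surely
\[
\Sigma_n\ge e^{-w(0)\delta}\big(\Lambda_\tau(\varphi)-O(m')\big)\ge e^{-w(0)\delta}(1-\delta)\,n\pi(\varphi)-o(n).
\]
As $\Sigma_n\ge0$ and $\pi(\varphi)\le1$, bounded convergence gives the same lower bound for $\E\Sigma_n$. Insert it into \eqref{eq:outside} and let $\delta\to0$.

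(b) Suppose first that $\wh\rho(\lam)=1$ and (K) fails. By Lemma \ref{lem:over}(b), $\Pi_{\lceil n/y\rceil}(|G|\le n)\to0$ for each fixed $y\ge1$, and hence also for some sequence $y_n\to\infty$. For $m_n=\lceil n/y_n\rceil$ we get $\Delta(n,m_n)\to2$.

It remains to show that convergence for all $m_n=o(n)$ forces $\wh\rho(\lam)=1$. For fixed $m$, convergence implies that the weights $\pi(G)$ have total mass one on $\mathcal M_m$. For $m=1$ this says $\pi(\G)=1$. The set $\mathcal M_2$ consists of the trees with at least two vertices, marked at the root or at a childless child of the root. By \eqref{eq:parent} its mass is $1-p(0)+\wh\rho(\lam)p(0)$. So $\wh\rho(\lam)=1$.
\end{proof}

\section{Asymptotic growth}\label{sec:growth}

We finish with Proposition \ref{prop}. Under (M), the almost sure convergence in part (b) is contained in \cite[Theorem 5.4]{Nerman}. We give an argument that needs only (K). The truncations below are of the kind customary in that theory.

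\begin{proof}[Proof of Proposition \ref{prop}]
(a) Condition on the history of the tree up to time $T_n$. At least $n/2$ vertices have degree at most one, and each of these gives birth within one unit of time with probability at least $1-e^{-b}$. Each such child contributes at least $e^{-\lam(T_n+1)}$ to $R_n$. So there is a constant $c_0>0$ such that, with conditional probability at least $c_0$, we have $R_n\ge c_0ne^{-\lam T_n}=c_0z(T_n)$. Thus
\[
1=\E R_n\ge c_0^2\,n\,\E e^{-\lam T_n}=c_0^2\,n\,\pi(|G|\ge n).
\]
The density of $T_{n+1}$ at $t$ is $\E(W(\tree(t));Z_t=n)$. Hence $\pi(W\ind_{|G|=n})=\lam\E e^{-\lam T_{n+1}}\le C/n$, and (a) follows. Applying the conditional bound at the first $n\ge m$ with $z(T_n)>y$, we also get
\begin{equation}\label{eq:compare}
\prob\Big(\sup_{t\ge T_m}z(t)>y\Big)\le c_0^{-1}\,\prob\Big(\sup_{n\ge m}R_n>c_0y\Big).
\end{equation}
In particular $z^*:=\sup_tz(t)$ is a.s.\ finite.

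(b) Suppose that (K) fails. If $\kappa=\infty$, then $\E z(t)=\int_{[0,t]}e^{-\lam(t-s)}U(\mathrm ds)\to0$ by the key renewal theorem. If $\kappa<\infty$, then $R_n\to0$ by Lemma \ref{lem:K} and Theorem A, and \eqref{eq:compare} gives $z(t)\to0$.

Now assume (K). For $a\ge0$ let
\[
\chi_x(a):=\int_{(a,\infty)}e^{-\lam s}\dd\xi_x(s),\qquad\chi(a):=\E\chi_x(a)=\prob(S_1>a),
\]
and let both vanish for $a<0$. Then $R_{Z_t}=\sum_xe^{-\lam\sigma_x}\chi_x(t-\sigma_x)$. We compare this with $F(t):=\sum_xe^{-\lam\sigma_x}\chi(t-\sigma_x)$. Put $I_x=\ind\{\wh\xi_x\le e^{\lam\sigma_x}\}$ and write $R_{Z_t}-F(t)=F_1(t)+F_2(t)$, where
\[
F_1(t):=\sum_xe^{-\lam\sigma_x}\Big(I_x\chi_x(t-\sigma_x)-\E\big(I_x\chi_x(t-\sigma_x)\mid\sigma_x\big)\Big),
\]
and $F_2$ is the same sum with $1-I_x$ in place of $I_x$.

We have $\chi_x\le\wh\xi_x$, and by Lemma \ref{lem:K}
\[
\E\sum_xe^{-\lam\sigma_x}(1-I_x)\wh\xi_x=\int\E(\wh\xi;\wh\xi>e^{\lam s})\,U(\mathrm ds)<\infty .
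\]
So by dominated convergence, $F_2$ is a.s.\ bounded and tends to zero. The terms of $F_1(t)$, taken in order of birth, are bounded martingale differences. Therefore
\begin{align*}
\int_0^\infty\E F_1(t)^2\dd t&\le\E\Big(\int_0^\infty\chi_\emptyset(a)^2\dd a\int e^{-\lam s}\ind\{e^{\lam s}\ge\wh\xi_\emptyset\}\,U(\mathrm ds)\Big)\\
&\le C\,\E\int_0^\infty\chi_\emptyset(a)\dd a=C\kappa ,
\end{align*}
so $F_1$ is a.s.\ square integrable.

Convolve with $e^{-\lam t}\ind_{t\ge0}$. The convolutions of $F_1$ and $F_2$ tend to zero, and that of $F$ equals $\chi*z$. So $(\chi*z)(t)\to R_\infty/\lam$ almost surely. The Fourier transform of $\chi$ is $\kappa$ at zero and $(\E e^{i\theta S_1}-1)/(i\theta)$ at $\theta\neq0$. It never vanishes, because $S_1$ has a density.

Wiener's Tauberian theorem \cite[Theorem 9.7]{Rudin} says that if $z$ is bounded, $\chi$ is integrable with nowhere vanishing Fourier transform, and $\chi*z\to\Theta\int\chi$, then $f*z\to\Theta\int f$ for every integrable $f$. Here $\Theta=R_\infty/(\lam\kappa)$, which is positive by Theorem A. So $\delta^{-1}\int_t^{t+\delta}z(s)\dd s\to\Theta$ for every $\delta>0$. Since $Z_t$ is non-decreasing, $z(t)\to\Theta$.

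(c) Put $\zeta=|\wh\xi-1|$. The increments $d_n$ of the martingale $R_n$ satisfy
\[
\sum_n\E\min(|d_n|,d_n^2)=\int\E\big(\zeta\min(1,e^{-\lam s}\zeta)\big)U(\mathrm ds)\le C\,\E\zeta(1+\log^+\zeta)<\infty .
\]
Split each increment at $|d_n|=1$ and recentre both parts. The small parts form an $L^2$-bounded martingale, and the large parts are summable in $L^1$. So $\E\sup_nR_n<\infty$, and $\E z^*<\infty$ by \eqref{eq:compare}.

Let $z_x^*$ be the copy of $z^*$ built on the subtree of $x$, and put
\[
H(u):=|\{x:e^{-\lam\sigma_x}z^*_x\ge u\}| .
\]
By \eqref{eq:m21}, $\E H(u)\le C/u$ for all $u>0$. We claim that a.s.\ $uH(u)$ is bounded on $(0,1]$.

For an integer $k\ge1$ let $\mathcal L_k$ be the set of vertices born after time $k$ whose parent was born by time $k$. Then
\[
e^{-\lam k}H(e^{-\lam k})\le z(k)+\sum_{y\in\mathcal L_k}V_y,\qquad V_y:=e^{-\lam k}H_y(e^{\lam(\sigma_y-k)}),
\]
where $H_y$ is the copy of $H$ built on the subtree of $y$. Given $\mathcal A_{Z_k}$, the $V_y$ are independent, and their means add up to at most $CR_{Z_k}$. Truncation at one and Chebyshev's inequality give
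\begin{equation}\label{eq:bc}
\prob\Big(\sum_{y\in\mathcal L_k}V_y>CR_{Z_k}+1\Big)\le\E\sum_{y\in\mathcal L_k}\min(1,V_y^2).
\end{equation}
For $i\ge0$, the expected number of $y\in\mathcal L_k$ with $i<\sigma_y-k\le i+1$ is at most
\[
e^{\lam(k+i+1)}\int_{[0,k]}\prob(i<s+S_1-k\le i+1)\,U(\mathrm ds)\le Ce^{\lam(k+i)}\prob(S_1>i).
\]
Moreover $H$ is non-increasing, and $\sum_ke^{\lam k}\min(1,e^{-2\lam k}a^2)\le Ca$ for $a\ge0$. So the sum over $k$ of the right hand side of \eqref{eq:bc} is at most
\[
C\sum_{i\ge0}e^{\lam i}\,\prob(S_1>i)\,\E H(e^{\lam i})\le C(1+\kappa)<\infty .
\]
Since $z$ and $R$ are a.s.\ bounded, the Borel--Cantelli lemma proves the claim.

Finally, $z_*:=\inf_nz(T_n)$ lies in $(0,1]$ by (b). If the subtree of $x$ in $\tree_n$ has at least $m$ vertices, then $e^{-\lam\sigma_x}z_x^*\ge me^{-\lam T_n}\ge z_*m/n$. Hence $N(\tree_n,\{|G|\ge m\})\le H(z_*m/n)$ for $m\le n$, and (c) follows from the claim.
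\end{proof}

\end{document}
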